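\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\kr}{\Bbbk}
\newcommand{\sus}{\subseteq}
\newcommand{\te}{\otimes}
\newcommand{\tH}{\tilde{H}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title[Minimal resolutions of letterplace ideals]
{Minimal resolutions of letterplace ideals from the quadratic case}
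\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 13D02, 05E40, 06A11}

\begin{abstract}
We construct the minimal free resolution of every letterplace ideal
$L(n,P)$, differentials included, from that of $L(2,P)$. The differential is
a sum over partition trees. When $P$ is covered by $c$ chains, the whole
resolution is obtained from simplicial complexes on $c$ vertices. The same
construction resolves the ideal $L(Q,P)$ of isotone maps from a connected
poset $Q$ exactly when the Hasse diagram of $Q$ is a tree or $P$ is a chain.
For arbitrary $Q$ we reduce the resolution to the blocks of the Hasse
diagram, and show that the homology of every simplicial complex occurs
already for one poset $P$ with four elements.
\end{abstract}

\maketitle

\section*{Introduction}

For finite posets $Q$ and $P$, the ideal $L(Q,P)$ has one generator
$\prod_{q \in Q} x_{q,\phi(q)}$ for each isotone map $\phi \colon Q \to P$.
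Taking $Q$ to be a chain with $n$ elements gives the letterplace ideal
$L(n,P)$ of \cite{EHM} and \cite{FGH}. The main theorem of D'Al\`i,
Fl{\o}ystad and Nematbakhsh \cite{DFN} expresses the multigraded Betti
numbers of $L(n,P)$ through those of $L(2,P)$. It does not describe the maps
in the resolution. Here we:
\begin{itemize}
\item Construct a product of free resolutions which corresponds to gluing
monomial ideals along shared sets of variables, Section \ref{sec:product},
\item Obtain from it the full minimal free resolution of $L(n,P)$, and of
$L(Q,P)$ whenever the Hasse diagram of $Q$ is a tree, Section \ref{sec:res},
\item Determine all pairs $(Q,P)$ for which the construction and the formula
of \cite{DFN} are valid, Section \ref{sec:cycles}.
\end{itemize}

A squarefree multidegree $R \sus Q \times P$ is a family of subsets
$R_q \sus P$. Collect the Betti numbers of an ideal $I$ in this degree in the
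polynomial $\beta_I(R,t) = \sum_i \beta_{i,R}(I)\, t^{|R|-i}$. Theorem 3.10 of
\cite{DFN} may then be written
\begin{equation} \label{eq:DFN}
\beta_{L(n,P)}(R,t) = t^n \prod_{i=1}^{n-1}
t^{-2}\beta_{L(2,P)}\bigl((R_i,R_{i+1}),t\bigr).
\end{equation}
If $P$ is covered by $c$ chains, each factor comes from a simplicial complex
with at most $c$ vertices, \cite[Cor.~3.3]{DFN}. Nematbakhsh \cite{Nem}
extended the product decomposition to flag ideals of graded posets.

\medskip
Our main result, Theorem \ref{thm:main}, lifts \eqref{eq:DFN} to
resolutions. Start with any minimal multigraded free resolution of $L(2,P)$.
The generators for $L(n,P)$ are tensor products of $n-1$ of its generators.
The part of the differential which removes a set $\sigma$ from the
multidegree is a sum over certain trees on $\sigma$. Each tree tells us which
parts of the given differential to compose in each tensor factor, and in what
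order. The resulting complex is minimal as it stands. We also give the
differential for $L(2,P)$ in terms of simplicial complexes on $c$ vertices,
Theorem \ref{thm:quadratic}. There is no hypothesis on $n$, on $P$ or on the
field.

\medskip
The construction makes sense for any connected poset $Q$, with one tensor
factor for each edge of the Hasse diagram. It resolves $L(Q,P)$ if and only
if this diagram is a tree, not necessarily rooted, or $P$ is a chain, Theorem
\ref{thm:range}. For trees it follows that
$\reg L(Q,P) = c(|Q|-1)+1$, where $c$ is the width of $P$.
Juhnke-Kubitzke, Katth\"an and Saeedi Madani \cite{JKS} proved this formula
when $L(Q,P)$ is unmixed.

For arbitrary $Q$ our product assembles the minimal resolution from those of
the blocks of the Hasse diagram. We give no formula for a general block, and
Theorem \ref{thm:universal} shows that the description by complexes on $c$
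vertices does not extend that far. For one poset $P$ with four elements and
width two, the homology of every simplicial complex appears in the Betti
numbers of some $L(Q,P)$, and the regularity can exceed $c(|Q|-1)+1$ by an
arbitrarily large amount.

\medskip
Closed formulas for minimal resolutions of arbitrary monomial ideals are due
to Eagon, Miller and Ordog \cite{EMO} and to Tchernev \cite{Tch}. They
require splittings of complexes whose size, for $L(n,P)$, grows with both $n$
and $|P|$. The passage from splittings to a differential in Theorem
\ref{thm:quadratic} is the same kind of argument, applied to much smaller
complexes. For co-letterplace ideals, where $P$ is a chain, the resolution is
given in \cite{DFN2}.

The combinatorics of our product is borrowed from the diagonals of
permutahedra of Saneblidze and Umble \cite{SU} and Laplante-Anfossi
\cite{LA}. Their description by generic translates of the braid arrangement
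and by partition trees is found in \cite{DLPS}, and the idea of a generic
translation goes back to Fulton and Sturmfels \cite{FS}. We need a version in
which the factors involve different sets of variables, and we prove it
directly.

\medskip
Section \ref{sec:pre} fixes notation and rewrites multigraded free complexes
as cubes. Section \ref{sec:product} defines the product of cubes and proves
the gluing theorem. The resolutions are constructed in Section \ref{sec:res},
and Section \ref{sec:cycles} treats Hasse diagrams with cycles.

\section{Letterplace ideals and cubes}
\label{sec:pre}

Fix a field $\kr$. For a finite set $V$ let $S = \kr[x_V]$ be the polynomial
ring with variables $x_s$, $s \in V$, and put $m_R = \prod_{s \in R} x_s$ for
$R \sus V$. The graph of a map $\phi \colon Q \to P$ is written
$\Gamma\phi \sus Q \times P$. Thus $L(Q,P) \sus \kr[x_{Q \times P}]$ is
generated by the $m_{\Gamma\phi}$ with $\phi$ isotone, and
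$L(n,P) = L([n],P)$.

Posets are finite and nonempty. The \emph{width} of $P$ is the largest size
of an antichain. By Dilworth's theorem it is also the least number of chains
covering $P$. We write $u \lessdot v$ when $v$ covers $u$. If $Q$ is
disconnected, then $L(Q,P)$ is a product of ideals in disjoint sets of
variables, and it is resolved by the tensor product of their resolutions. So
we only consider connected posets $Q$, and we assume $|Q| \geq 2$.

\medskip
Vector spaces are homologically graded, and all tensor products of spaces,
maps and algebras follow the Koszul sign rule. Let $\Lambda$ be the exterior
algebra on generators $\xi_s$ of degree $-1$, for $s \in V$. It acts on the
exterior algebra with generators $y_s$ of degree $1$, with $\xi_s$ acting as
the odd derivation $\partial/\partial y_s$. We fix a total order on $V$ and
write $\xi_\sigma$ and $y_\sigma$ for the ordered products over
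$\sigma \sus V$.

\begin{definition} \label{def:cube}
A \emph{cube} on $V$ is a finite dimensional graded vector space
$M = \bigoplus_{R \sus V} M(R)$ with endomorphisms $D_\sigma$ of degree
$|\sigma|-1$, for $\sigma \sus V$, such that:
\begin{itemize}
\item[i.] $D_\sigma$ maps $M(R)$ to $M(R \setminus \sigma)$ if
$\sigma \sus R$, and to zero otherwise.
\item[ii.] The sum of the elements
$\partial_\sigma = \xi_\sigma \te D_\sigma$ has square zero in
$\Lambda \te \End M$.
\end{itemize}
We write $d = \partial_\emptyset$ and call the cube \emph{minimal} if $d=0$.
\end{definition}

This is a cubical diagram of complexes which commutes up to coherent
homotopies, called a hypercube in \cite{MO}. It gives a multigraded complex
of free $S$-modules
\[ F(M) = \bigoplus_{R \sus V} S(-R) \te y_R \te M(R), \qquad
   \partial = \sum_{\sigma \sus V} m_\sigma \partial_\sigma . \]
Conversely, every finite multigraded free complex with generators in
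squarefree degrees has this form. Indeed
$\xi_\sigma y_R = \pm y_{R \setminus \sigma}$ for $\sigma \sus R$, so the
coefficient of $m_\sigma$ in the differential determines $D_\sigma$, and
$\partial^2 = 0$ is then equivalent to ii.

Let $I \neq 0$ be a squarefree monomial ideal generated in degree $n$. We say
that $M$ \emph{resolves} $I$ if the homology of $F(M)$ is concentrated in
homological degree $n$, and is isomorphic to $I$ as a multigraded module.
Minimal cubes resolving $I$ are thus the same as minimal multigraded free
resolutions of $I$, shifted by $n$. For such a cube
\begin{equation} \label{eq:betticube}
\beta_I(R,t) = t^n \sum_j t^j \dim_\kr M(R)_{-j}.
\end{equation}

For $U \sus V$ let $T_U = \bigoplus_{R \sus U} y_R \te M(R)$, with
differential $\sum_\sigma \partial_\sigma$.

\begin{lemma} \label{lem:degreewise}
The cube $M$ resolves $I$ if and only if the homology of $T_V$ is $\kr$ in
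degree $n$, the inclusion $T_U \sus T_V$ is a quasi-isomorphism when
$m_U \in I$, and $T_U$ is exact when $m_U \notin I$.
\end{lemma}

\begin{proof}
The part of $F(M)$ in a multidegree with support $U$ is $T_U$, and
multiplication by a variable corresponds to an inclusion of these complexes.
So the conditions are necessary. If they hold, the maps
$H_n(T_U) \to H_n(T_V) = \kr$ define an injective map of modules
$H_n(F(M)) \to S$ with image $I$.
\end{proof}

The next reformulation takes care of the signs in our product. Let $\iota$ be
the odd derivation of $\Lambda \te \End M$ which vanishes on $\End M$ and
sends every $\xi_s$ to $1$. For nonempty
$\sigma = \{s_1 < \cdots < s_k\}$ put
\[ \theta_\sigma = \iota(\partial_\sigma)
   = (\xi_{s_2}-\xi_{s_1}) \cdots (\xi_{s_k}-\xi_{s_1}) \te D_\sigma . \]
This element has degree zero and is killed by $\iota$. Applying $\iota$ to
$\xi_s \partial_\sigma = 0$ gives
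\begin{equation} \label{eq:recover}
\partial_\sigma = \xi_s \theta_\sigma \quad \text{for every } s \in \sigma.
\end{equation}
A \emph{splitting} of $\sigma$ is an ordered pair $(\mu,\nu)$ of disjoint
nonempty sets with union $\sigma$.

\begin{lemma} \label{lem:even}
Condition ii.\ of Definition \ref{def:cube} holds if and only if $d^2 = 0$
and, for every nonempty $\sigma$,
\begin{equation} \label{eq:even}
d\theta_\sigma - \theta_\sigma d
= \sum_{(\mu,\nu)} (\xi_a - \xi_b)\, \theta_\nu \theta_\mu .
\end{equation}
The sum is over the splittings of $\sigma$, with $a \in \mu$ and $b \in \nu$
chosen arbitrarily.
\end{lemma}

\begin{proof}
The component of the square in $\xi_\sigma \te \End M$ is
\[ X = d\partial_\sigma + \partial_\sigma d
       + \sum_{(\mu,\nu)} \partial_\nu \partial_\mu . \]
Since $X = \xi_s\, \iota(X)$ for $s \in \sigma$, it vanishes if and only if
$\iota(X)$ does. By \eqref{eq:recover} we have
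$\partial_\nu\partial_\mu = \xi_b\xi_a\theta_\nu\theta_\mu$. Hence $\iota(X)$
is the right side of \eqref{eq:even} minus the left side.
\end{proof}

\section{Homological results}
\label{sec:product}

We define a product of cubes and then identify the ideal that it resolves. No
partial orders are involved in this section.

\subsection{Partition trees} \label{subsec:trees}

Let $V$ be the union of a finite family of subsets $V_e$, $e \in E$. To the
pairs $(e,s)$ with $s \in V_e$ we assign \emph{weights} $w(e,s)$ which are
distinct powers of $2$. We only use that a nonempty signed sum of distinct
weights is nonzero.

Let $\sigma \sus V$ be nonempty, and choose a set partition of
$\sigma \cap V_e$ for each $e$. A \emph{part} is a pair $(e,\gamma)$ where
$\gamma$ is a class of the $e$'th partition. We get a bipartite graph on the
elements of $\sigma$ and the parts by joining $s$ to $(e,\gamma)$ when
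$s \in \gamma$. This edge is given the weight $w(e,s)$, so that distinct
edges have distinct weights. The family of partitions is a \emph{partition
tree} on $\sigma$ if the graph is a tree.

For a partition tree there is a point $\lambda \in \RR^\sigma$, unique up to
adding a constant, such that $\lambda_s + w(e,s)$ is constant on each part
$(e,\gamma)$. We call this value the \emph{time} of the part. The times of
two parts differ by the alternating sum of the weights on the path between
them. Hence the parts are totally ordered by time.

\subsection{The product of cubes}

Suppose we are given a cube $M_e$ on $V_e$ for each $e$, with operators $d_e$
and $\theta^e_\gamma$. Put
\begin{equation} \label{eq:space}
M(R) = \bigotimes_{e \in E} M_e(R \cap V_e), \qquad d = \sum_{e \in E} d_e.
\end{equation}
Then $M = \bigoplus_R M(R)$ is a subspace of $\bigotimes_e M_e$. We regard
the $\theta^e_\gamma$ as elements of
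$\Lambda \te \End(\bigotimes_e M_e)$. They have degree zero, so those with
different upper index commute.

For a partition tree $\tau$ on $\sigma$, let $\theta_\tau$ be the product of
the $\theta^e_\gamma$ over its parts, with earlier parts acting first, that
is, standing to the right. Define
\begin{equation} \label{eq:product}
\theta_\sigma = \sum_{\tau \text{ partition tree on } \sigma} \theta_\tau .
\end{equation}

The $\Lambda$-factor of $\theta_\tau$ is a product of
$\sum (|\gamma|-1) = |\sigma|-1$ differences $\xi_a - \xi_b$ with
$a,b \in \sigma$. These differences span a space of dimension $|\sigma|-1$,
so this factor is a multiple of $\iota(\xi_\sigma)$. The other factor removes
each $s \in \sigma$ from every $M_e$ with $s \in V_e$, so it preserves $M$.
Therefore $\theta_\sigma = \iota(\xi_\sigma) \te D_\sigma$ on $M$, for a
unique map $D_\sigma$ satisfying i.\ of Definition \ref{def:cube}.

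\begin{example}
Let $E = \{1,2\}$ and $\sigma = \{a,b\} \sus V_1 \cap V_2$. There are two
partition trees. If $w(2,a)-w(1,a) < w(2,b)-w(1,b)$, then
\[ \theta_\sigma = \theta^1_\sigma\, \theta^2_b\, \theta^2_a
                 + \theta^1_a\, \theta^1_b\, \theta^2_\sigma . \]
This is the usual rule for the tensor product of two chain homotopies.
\end{example}

\begin{proposition} \label{pro:product}
The formulas \eqref{eq:space} and \eqref{eq:product} define a cube on $V$,
which we denote by $\boxtimes_e M_e$. It is minimal if all the $M_e$ are.
\end{proposition}

\begin{proof}
Clearly $d^2 = 0$, and $d = 0$ if all $d_e = 0$. We verify \eqref{eq:even}.
Consider the arrangement in $\RR^\sigma/\RR\one$ formed by the hyperplanes
\[ \lambda_a + w(e,a) = \lambda_b + w(e,b), \qquad
   e \in E, \quad a \neq b \text{ in } \sigma \cap V_e . \]
A relatively open cell $C$ of this arrangement determines for each $e$ an
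ordered partition of $\sigma \cap V_e$, by increasing values of
$\lambda_s + w(e,s)$. So $\theta_C$ can be defined in the same way as
$\theta_\tau$. The bipartite graph of these partitions is a forest, because a
cycle would give a vanishing signed sum of weights. It has $\dim C + 1$
components. By Subsection \ref{subsec:trees} the $0$-cells are precisely the
partition trees.

Let $C$ be a $1$-cell whose two components contain the subsets $\mu$ and
$\nu$ of $\sigma$. It is parallel to the indicator vector
$\one_\nu \equiv -\one_\mu$. Write $(C,\mu,\nu)$ for $C$ oriented in the
direction $\one_\nu$, and put
\[ \Theta(C,\mu,\nu) = (\xi_a - \xi_b)\,\theta_C, \qquad
   a \in \mu,\ b \in \nu. \]
By \eqref{eq:recover} we have $(\xi_s - \xi_{s'})\theta_C = 0$ if $s$ and
$s'$ lie in a common part, and hence if they lie in a common component. So
$\Theta$ does not depend on $a$ and $b$. It changes sign when the orientation
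is reversed. Thus the sum of $\Theta$ over all oriented $1$-cells is zero. We
divide this sum in two.

First take the oriented $1$-cells which start at a given $0$-cell $\tau$. The
number of edges in the bipartite graph is the same for all cells. So on
leaving $\tau$ along a $1$-cell, exactly one part $(e,\gamma)$ splits, into
an earlier part $\gamma'$ and a later part $\gamma''$. Conversely, such a
splitting cuts the tree into two components, with $\mu \supseteq \gamma'$ and
$\nu \supseteq \gamma''$, and it is realized by a small step in the direction
$\one_\nu$. The Leibniz rule and \eqref{eq:even} for the cubes $M_e$ now show
that the sum of $\Theta$ over these cells is $d\theta_\tau - \theta_\tau d$.
Summing over $\tau$ we get $d\theta_\sigma - \theta_\sigma d$.

Next take an oriented $1$-cell $(C,\mu,\nu)$ with no starting point. It
contains points whose coordinates in $\nu$ are arbitrarily far below those in
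$\mu$. So for each $e$ the parts in $\nu$ precede the parts in $\mu$. For a
given splitting $(\mu,\nu)$, these cells correspond bijectively to pairs of
partition trees $\tau'$ on $\mu$ and $\tau''$ on $\nu$, and
$\theta_C = \theta_{\tau'}\theta_{\tau''}$. Altogether
\[ d\theta_\sigma - \theta_\sigma d
   + \sum_{(\mu,\nu)} (\xi_a - \xi_b)\,\theta_\mu\theta_\nu = 0 . \]
Interchanging the names of $\mu$ and $\nu$ gives \eqref{eq:even}.
\end{proof}

\subsection{Ideals which are linear in a set of variables}

Let $V$ be a disjoint union $Z \cup B$. Consider a nonzero ideal
$I = \sum_{b \in B} x_b I_b$ generated in degree $n$, where each $I_b$ is
generated by squarefree monomials in the variables of $Z$. For $U \sus Z$ put
$B_U = \{ b \in B \mid m_U \in I_b \}$.

Let $M$ be any cube on $V$. For $U \sus Z$ and $\bb \sus B$ we have a complex
\[ N(U,\bb) = \bigoplus_{R \sus U} y_R \te M(R \cup \bb), \qquad
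   \text{with differential } \sum_{\sigma \sus Z} \partial_\sigma . \]
For $W \sus B$ the space $T_{U \cup W}$ is the direct sum of the
$y_\bb \te N(U,\bb)$ with $\bb \sus W$. By \eqref{eq:recover}, the part of
its differential which removes $b$ and no other element of $B$ is
$\xi_b f_b$, where
\[ f_b = \sum_{\sigma \sus Z} \theta_{\sigma \cup \{b\}}\Big|_{\xi_b = 0}
   \colon\ N(U,\bb) \longrightarrow N(U,\bb \setminus \{b\}). \]
Since the differential has square zero, $f_b$ is a chain map.

\begin{lemma} \label{lem:slices}
The cube $M$ resolves $I$ if and only if the following hold for all
$U \sus Z$ and $\bb \sus B$.
\begin{enumerate}
\item[(a)] The homology of $N(U,\bb)$ is $\kr$ in degree $n-1$ if
$\emptyset \neq \bb \sus B_U$, and it is zero otherwise.
\item[(b)] If $b \in \bb \sus B_U$ and $|\bb| \geq 2$, then $f_b$ is a
quasi-isomorphism on $N(U,\bb)$.
\item[(c)] If $\emptyset \neq \bb \sus B_U$, then
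$N(U,\bb) \sus N(Z,\bb)$ is a quasi-isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $M$ resolves $I$. Let $G_U$ be the part of $F(M)$ which has degree
$U$ in the variables of $Z$. It is a finite free complex over $\kr[x_B]$,
whose only homology is the ideal $\mathfrak m_U = (x_b \mid b \in B_U)$ in
degree $n$. So it is homotopy equivalent to the Koszul resolution of
$\mathfrak m_U$, shifted by $n$. The part of $G_U \te_{\kr[x_B]} \kr$ of
multidegree $\bb$ is $y_\bb \te N(U,\bb)$, and (a) follows.

The maps induced by the $\xi_b f_b$ on homology are the components of the
connecting homomorphism obtained by tensoring $G_U$ with
\[ 0 \to \mathfrak n/\mathfrak n^2 \to \kr[x_B]/\mathfrak n^2 \to \kr \to 0,
   \qquad \mathfrak n = (x_b \mid b \in B). \]
They may therefore be computed from the Koszul resolution, which gives (b).
Multiplication by $m_{Z \setminus U}$ is a map $G_U \to G_Z$ inducing the
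inclusion $\mathfrak m_U \sus \mathfrak m_Z$. This inclusion is an
isomorphism on $\Tor(-,\kr)$ in multidegrees $\bb \sus B_U$, which gives (c).

\medskip
Conversely, assume (a), (b) and (c), and let $W \sus B$. If
$m_{U \cup W} \notin I$, then $W \cap B_U = \emptyset$. All $N(U,\bb)$ with
$\bb \sus W$ are then exact, and so is $T_{U \cup W}$.

Otherwise choose $b \in W \cap B_U$ and filter $T_{U \cup W}$ by
$|\bb \setminus \{b\}|$. The subquotients are sums of shifted mapping cones
of
\[ f_b \colon N(U,\cc \cup \{b\}) \to N(U,\cc), \qquad
   \cc \sus W \setminus \{b\}. \]
For $\cc \neq \emptyset$ these cones are exact, by (a) and (b). Hence
$T_{U \cup \{b\}} \sus T_{U \cup W}$ is a quasi-isomorphism. In particular so
is $T_{Z \cup \{b\}} \sus T_V$. The projection
$T_{U \cup \{b\}} \to y_b \te N(U,\{b\})$ has the exact kernel
$N(U,\emptyset)$, and the same holds with $Z$ in place of $U$. By (a) and
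(c), $T_{U \cup \{b\}} \sus T_{Z \cup \{b\}}$ is then a quasi-isomorphism of
complexes with homology $\kr$ in degree $n$. Thus $T_{U \cup W} \sus T_V$ is
a quasi-isomorphism, and Lemma \ref{lem:degreewise} applies.
\end{proof}

\subsection{Gluing resolutions}

Let $Q$ and $P$ be finite sets, and let $Q$ be the union of subsets $Q_e$,
$e \in E$. Put $V = Q \times P$ and $V_e = Q_e \times P$. For each $e$ let
$\Phi_e$ be a set of maps $Q_e \to P$. Let $\Phi$ be the set of maps
$Q \to P$ whose restriction to each $Q_e$ lies in $\Phi_e$, and assume
$\Phi \neq \emptyset$. We get ideals
\[ I_e = (m_{\Gamma\phi} \mid \phi \in \Phi_e) \sus \kr[x_{V_e}], \qquad
   I = (m_{\Gamma\phi} \mid \phi \in \Phi) \sus \kr[x_V]. \]
The following is a counterpart for resolutions of the homotopy equivalence in
\cite[Thm.~2.6]{DFN}.

\begin{theorem} \label{thm:glue}
Suppose that the bipartite graph joining $q \in Q$ to $e \in E$ when
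$q \in Q_e$ is a tree. If each $M_e$ resolves $I_e$, then
$M = \boxtimes_e M_e$ resolves $I$.
\end{theorem}

\begin{proof}
We use induction on $|E|$. If $E = \{e\}$, a partition tree has a single
part, so $M = M_e$. If $|E| \geq 2$, some $q$ lies in two of the $Q_e$.
Cutting the tree at $q$ divides $E$ into nonempty sets $E'$ and $E''$, both
satisfying the hypothesis, whose unions $Q'$ and $Q''$ meet only in $q$. By
induction the products $M'$ and $M''$ over $E'$ and $E''$ resolve the
corresponding ideals $I'$ and $I''$.

Put $B = \{q\} \times P$, $Z' = (Q' \setminus \{q\}) \times P$,
$Z'' = (Q'' \setminus \{q\}) \times P$ and $Z = Z' \cup Z''$. Then
\[ I' = \sum_{b \in B} x_b I'_b, \qquad I'' = \sum_{b \in B} x_b I''_b,
   \qquad I = \sum_{b \in B} x_b I'_b I''_b . \]
So $B_U = B'_{U'} \cap B''_{U''}$ for $U \sus Z$, where $U' = U \cap Z'$ and
$U'' = U \cap Z''$.

Let $\sigma' \sus Z'$ and $\sigma'' \sus Z''$. There is no partition tree on
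$\sigma' \cup \sigma''$ if both sets are nonempty. A partition tree on
$\sigma'$ only has parts indexed by $E'$, and likewise for $\sigma''$. Hence
the isomorphism which reorders tensor factors is an isomorphism of complexes
\[ N(U,\bb) \cong N'(U',\bb) \te N''(U'',\bb), \]
compatible with inclusions of the sets $U$.

For $b \in B$, a partition tree on $\sigma' \cup \sigma'' \cup \{b\}$ is the
same as a partition tree for $E'$ on $\sigma' \cup \{b\}$ together with one
for $E''$ on $\sigma'' \cup \{b\}$, joined at $b$. Normalizing
$\lambda_b = 0$, the times of the parts are unchanged. Therefore
\[ \theta_{\sigma' \cup \sigma'' \cup \{b\}}
   = \theta'_{\sigma' \cup \{b\}}\, \theta''_{\sigma'' \cup \{b\}},
   \qquad \text{and so} \qquad f_b = f'_b \te f''_b . \]
The cubes $M'$ and $M''$ satisfy (a), (b) and (c) of Lemma \ref{lem:slices}.
Since $(|Q'|-1) + (|Q''|-1) = |Q|-1$, the K\"unneth formula shows that $M$
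satisfies them too.
\end{proof}

\section{Minimal resolutions of letterplace ideals}
\label{sec:res}

We first build a minimal cube for $L(2,P)$ out of small simplicial complexes,
and then take products of it. Fix chains $C_1, \ldots, C_c$ with union $P$.

\subsection{The resolution of $L(2,P)$}

We identify $R \sus [2] \times P$ with the pair $(A,B) = (R_1,R_2)$. Let
$\alpha \sus [c]$. Call $b \in P$ a \emph{witness} for $(A,\alpha)$ if, for
every $i \in \alpha$, some element of $A \cap C_i$ is not $\leq b$. When $A$
and $B$ are nonempty, put
\[ Y(A,B) = \{ \alpha \sus [c] \mid B \text{ contains a witness for }
   (A,\alpha) \}. \]
Otherwise let $Y(A,B)$ be the void complex, which has no faces and zero
cochain complex.

These are variants of the complexes $Y_1(R)$ of \cite{DFN}, whose vertices
are the maximal elements of $A$. Taking the chains as vertices has the
advantage that $R' \sus R$ implies $Y(R') \sus Y(R)$.

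Let $K(R)$ be the reduced cochain complex of $Y(R)$, with the cochain
$\alpha^*$ dual to a face $\alpha$ placed in degree $-|\alpha|$. For
$s \in R$ let $\rho_s \colon K(R) \to K(R \setminus \{s\})$ be restriction.
These are commuting chain maps. So $K$ is a cube in which $D_\emptyset$ is
the coboundary, $D_{\{s\}} = \rho_s$, and $D_\sigma = 0$ for
$|\sigma| \geq 2$.

\begin{proposition} \label{pro:strict}
The cube $K$ resolves $L(2,P)$.
\end{proposition}

\begin{proof}
Let $U = (U_1,U_2)$. We may assume $U_2 \neq \emptyset$, since otherwise
$T_U = 0$. The complex $T_U$ has basis $y_A y_B \te \alpha^*$, and it is the
total complex of a triple complex. We take homology successively in the
directions of $B$, $\alpha$ and $A$. Each time it will be concentrated in a
single degree of that direction, so the result is the homology of $T_U$.

Fix $A \neq \emptyset$ and $\alpha$, and let $W \sus U_2$ be the set of
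witnesses. The sets $B$ which occur are those meeting $W$. They span the
augmented chain complex of the simplex on $U_2$ modulo that of the simplex on
$U_2 \setminus W$. This is exact unless $W = U_2$. In that case the homology
is $\kr$, represented by any singleton $B$.

For fixed $A$ we are left with the reduced cochain complex of the full
simplex on
\[ \{ i \in [c] \mid \text{no } b \in U_2 \text{ is an upper bound of }
   A \cap C_i \}. \]
This is exact unless the set is empty, and then its cohomology is spanned by
$\emptyset^*$. As the $C_i$ are chains, the set is empty if and only if $A$
is contained in
$U_1^- = \{ a \in U_1 \mid a \leq b \text{ for some } b \in U_2\}$.

What remains is the unaugmented chain complex of the simplex on $U_1^-$, with
its vertices in degree $2$. Now $U_1^- \neq \emptyset$ if and only if
$m_U \in L(2,P)$. So $T_U$ is exact if $m_U \notin L(2,P)$. Otherwise its
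homology is $\kr$ in degree $2$, generated by the cycle
$y_{1,a}\,y_{2,b} \te \emptyset^*$ for any $a \leq b$ with $a \in U_1$ and
$b \in U_2$. The same cycle generates the homology of $T_V$, and we conclude
by Lemma \ref{lem:degreewise}.
\end{proof}

For each simplicial complex $Y$ on $[c]$ choose a contraction of its reduced
cochain complex onto its cohomology. This means chain maps $j$ from and $\pi$
to $\tH^*(Y,\kr)$, and a homotopy $h$, such that
\[ \pi j = 1, \qquad 1 - j\pi = dh + hd, \qquad
   hj = 0, \quad \pi h = 0, \quad h^2 = 0. \]
This is a finite set of choices which depends only on $c$. In characteristic
zero one may take for $h$ the Moore--Penrose inverse of the rational matrix
$d$, as in \cite{EMO}. We use the perturbation lemma, see \cite{Cr}.

\begin{fact}
Let $(j,\pi,h)$ be a contraction of a complex $(G,d)$ onto a complex $H$ with
zero differential. If $d + \delta$ is a differential on $G$ and $h\delta$ is
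nilpotent, then $\sum_{k \geq 0} \pi\delta(-h\delta)^k j$ is a differential
on $H$, and the resulting complex is homotopy equivalent to $(G,d+\delta)$.
\end{fact}

\begin{theorem} \label{thm:quadratic}
The ideal $L(2,P)$ is resolved by the minimal cube with
$M(R)_{-i} = \tH^{i-1}(Y(R),\kr)$ and
\[ \partial_\sigma = (-1)^{k-1} \sum_{(s_1,\ldots,s_k)}
   \xi_{s_1} \cdots \xi_{s_k} \te
   \pi\, \rho_{s_k} h\, \rho_{s_{k-1}} \cdots h\, \rho_{s_1} j , \]
where $k = |\sigma| \geq 1$ and the sum is over the orderings of $\sigma$.
Moreover $\partial_\sigma = 0$ for $|\sigma| > c$.
\end{theorem}

\begin{proof}
Apply the perturbation lemma to $F(K)$ with
$\delta = \sum_s x_s \xi_s \rho_s$. The map $h\delta$ lowers $|R|$, so it is
nilpotent. In a term with $k$ factors $\delta$, moving the $\xi_s$ to the
left of all the maps $h$ gives the sign $(-1)^{\binom{k}{2}}$. Reversing
$\xi_{s_k} \cdots \xi_{s_1}$ gives the same sign again. This proves the
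formula. A complex on $[c]$ has no reduced cohomology above degree $c-2$. So
$M$ lives in degrees $0, -1, \ldots, -(c-1)$, while $D_\sigma$ has degree
$|\sigma|-1$.
\end{proof}

\begin{example} \label{ex:two}
Let $c = 2$. Only two complexes on $[2]$ have cohomology, namely
$\{\emptyset\}$ and the pair of points $S^0$. So $M(R)$ has one basis element
$g_R$ if $Y(R)$ is one of these, and is zero otherwise. Represent $g_R$ by
$\emptyset^*$ in the first case and by $\{1\}^*$ in the second. Then
$D_{\{s\}}$ sends $g_R$ to $g_{R \setminus \{s\}}$ if
$Y(R \setminus \{s\}) = Y(R)$, and to zero otherwise. The only other terms
are
\[ -\xi_s\xi_{s'} \te \bigl(g_R \mapsto g_{R \setminus \{s,s'\}}\bigr), \]
one for each $R$ and each ordered pair $(s,s')$ in $R$ with
\[ Y(R) = S^0, \qquad Y(R \setminus \{s\}) = \{\emptyset,\{1\}\}, \qquad
   Y(R \setminus \{s,s'\}) = \{\emptyset\}. \]
This description is the same over every field.
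\end{example}

\begin{remark}
For unrestricted $P$ one cannot avoid some input such as the contractions
above. Let $J \sus \kr[x_X]$ be any nonzero proper squarefree monomial ideal,
with set of minimal primes $\mathcal P$. Order $P = X \cup \mathcal P$ by
$s < \mathfrak p$ when $x_s \in \mathfrak p$, and let $M$ be a minimal cube
resolving $L(2,P)$. By (a) and (c) of Lemma \ref{lem:slices}, the spaces
$M(A,\mathcal P)$ with $A \sus X$, and the maps between them, give a shifted
minimal free resolution of $J$. So resolving all $L(2,P)$ includes resolving
all squarefree monomial ideals, as anticipated in \cite[Sec.~3]{DFN}.
\end{remark}

\subsection{The resolutions of $L(n,P)$ and $L(Q,P)$}

Let $M$ be a cube on $[2] \times P$. Let $E$ be the set of covering pairs
$u \lessdot v$ of $Q$. For such a pair $e$, let $M_e$ be the copy of $M$ on
$V_e = \{u,v\} \times P$. We write $M^Q = \boxtimes_e M_e$. As in \cite{DFN},
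put $\tH(Y,t) = \sum_i t^i \dim_\kr \tH^i(Y,\kr)$.

\begin{theorem} \label{thm:main}
Let $P$ be any poset, and let $Q = [n]$ or, more generally, any poset whose
Hasse diagram is a tree. Let $M$ be a minimal cube resolving $L(2,P)$, for
instance that of Theorem \ref{thm:quadratic}. Then the minimal free
resolution of $L(Q,P)$, shifted by $|Q|$, is
\[ F(M^Q) = \bigoplus_{R \sus Q \times P} S(-R) \te y_R \te
   \bigotimes_{u \lessdot v} M(R_u,R_v), \]
with differential
\[ \partial = \sum_{\emptyset \neq \sigma \sus Q \times P}
   m_\sigma\, \xi_{\min\sigma}
   \sum_{\tau \text{ partition tree on } \sigma} \theta_\tau . \]
In particular, for every $R \sus Q \times P$,
\begin{equation} \label{eq:betti}
\beta_{L(Q,P)}(R,t) = t^{|Q|} \prod_{u \lessdot v}
t\, \tH\bigl(Y(R_u,R_v),t\bigr).
\end{equation}
\end{theorem}

\begin{proof}
A map $Q \to P$ is isotone if and only if it is isotone on each covering
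pair. The bipartite graph in Theorem \ref{thm:glue} is the Hasse diagram with
every edge subdivided, so it is a tree. Hence $M^Q$ resolves $L(Q,P)$, and it
is minimal by Proposition \ref{pro:product}. The differential is given by
\eqref{eq:recover} and \eqref{eq:product}. By \eqref{eq:betticube} and
Theorem \ref{thm:quadratic}, the dimension of $M(A,B)_{-i}$ is that of
$\tH^{i-1}(Y(A,B),\kr)$. Then \eqref{eq:betticube} for $M^Q$ gives
\eqref{eq:betti}.
\end{proof}

For $Q = [n]$, equation \eqref{eq:betti} recovers \eqref{eq:DFN}. Together
with Example \ref{ex:two}, the theorem gives a purely combinatorial minimal
resolution of $L(n,P)$ for every poset $P$ of width two.

\begin{corollary} \label{cor:reg}
If the Hasse diagram of $Q$ is a tree and $P$ has width $c$, then
$\reg L(Q,P) = c(|Q|-1)+1$.
\end{corollary}

\begin{proof}
Cover $P$ by $c$ chains. Each of the $|Q|-1$ factors in \eqref{eq:betti} has
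degree at most $c-1$. Equality holds for $R = Q \times A$, where $A$ is an
antichain of size $c$, since $Y(A,A)$ is then the boundary of the simplex on
$[c]$.
\end{proof}

There is also a statement for arbitrary $Q$. Recall that the \emph{blocks} of
a connected graph are its bridges and its maximal $2$-connected subgraphs.

\begin{corollary} \label{cor:blocks}
Let $Q_e$, $e \in E$, be the subposets of $Q$ induced on the blocks of its
Hasse diagram. If $M_e$ is a minimal cube resolving $L(Q_e,P)$ for each $e$,
then $\boxtimes_e M_e$ is a minimal cube resolving $L(Q,P)$. In particular
\[ \beta_{L(Q,P)}(R,t) = t^{|Q|} \prod_{e \in E} t^{-|Q_e|}\,
   \beta_{L(Q_e,P)}\bigl(R \cap (Q_e \times P),t\bigr). \]
\end{corollary}

\begin{proof}
Every covering pair lies in a block, so a map is isotone if and only if it is
isotone on each $Q_e$. The incidence graph of vertices and blocks of a
connected graph is a tree. Now apply Theorem \ref{thm:glue}.
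\end{proof}

\begin{remark}
A minimal resolution stays a minimal resolution modulo a regular sequence of
linear forms. So Theorem \ref{thm:main} also resolves the regular quotients
of $L(n,P)$ in \cite[Sec.~3]{FGH}, which include initial ideals of
determinantal ideals. Since the sets $\Phi_e$ in Theorem \ref{thm:glue} are
arbitrary, that theorem applies as well to flag ideals of pure graded posets
\cite{Nem} and to ideals of weak homomorphisms from a tree \cite{NQS}. In
both cases it builds the minimal resolution from those of bipartite edge
ideals.
\end{remark}

\section{Resolutions when the Hasse diagram of $Q$ has cycles}
\label{sec:cycles}

One would like Theorem \ref{thm:main}, or at least Corollary \ref{cor:reg},
to hold for all $Q$. We find the exact range of the theorem, and then give a
family of examples where both fail.

\subsection{The range of the product formula}

\begin{theorem} \label{thm:range}
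Let $M$ be the cube of Theorem \ref{thm:quadratic}, with $c$ the width of
$P$. The following are equivalent.
\begin{enumerate}
\item $M^Q$ resolves $L(Q,P)$.
\item Equation \eqref{eq:betti} holds for every $R$.
\item The Hasse diagram of $Q$ is a tree, or $P$ is a chain.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $M^Q$ is minimal, (1) implies (2) by \eqref{eq:betticube}.

Assume (2), and suppose $a,b \in P$ are incomparable. Let
$R = Q \times \{a,b\}$. As $Q$ is connected, the only generators dividing
$m_R$ come from the two constant maps. They are coprime with product $m_R$,
so $\beta_{L(Q,P)}(R,t) = t^{2|Q|-1}$. The case $Q = [2]$ shows that each
factor in \eqref{eq:betti} equals $t$. So there are $|Q|-1$ covering pairs,
and the Hasse diagram is a tree. This proves (3).

By Theorem \ref{thm:main} it remains to prove (1) when $P$ is a chain. The
minimal resolution in this case is known from \cite{DFN2}, and we check that
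$M^Q$ gives it. Here $c = 1$. The space $M^Q(R)$ is $\kr$ in degree zero if
all $R_q$ are nonempty and $\max R_u \leq \min R_v$ whenever $u < v$.
Otherwise it is zero. Only partition trees on singletons contribute. So $T_U$
is spanned by the $y_R$ for such $R \sus U$, with differential
$\sum_s \xi_s$, where terms with an empty $R_q$ are dropped. It is zero
unless $m_U \in L(Q,P)$.

If $m_U \in L(Q,P)$, let $\phi$ be the pointwise minimum of the isotone maps
with graph in $U$. It is again such a map, and $\phi(q) \leq \min R_q$ for
all basis elements $y_R$. Let $q_1, \ldots, q_r$ be a linear extension of
$Q$. Let $T^k \sus T_U$ be the subcomplex where $R_{q_i} = \{\phi(q_i)\}$ for
$i \leq k$. Multiplication by $y_{q_k,\phi(q_k)}$ is a contracting homotopy
of $T^{k-1}/T^k$. So the homology of $T_U$ is $\kr$, generated by
$y_{\Gamma\phi}$. This class is nonzero in the homology of $T_V$, since the
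linear form taking the value $1$ on $y_{q_1,\psi(q_1)} \cdots
y_{q_r,\psi(q_r)}$ for every isotone $\psi$ vanishes on boundaries. Lemma
\ref{lem:degreewise} now gives (1).
\end{proof}

\subsection{A poset with four elements}

Let $P_0 = \{a_1,a_2,b_1,b_2\}$, with the relations $a_i < b_j$ for all $i$
and $j$. It has width two. If the Hasse diagram of $Q$ is a tree, then by
Example \ref{ex:two} and Theorem \ref{thm:main} the multigraded Betti numbers
of $L(Q,P_0)$ are $0$ or $1$, independently of the field. For general $Q$
this is far from true. We write $\Ind(G)$ for the simplicial complex of
independent sets of a graph $G$.

\begin{theorem} \label{thm:universal}
Let $G$ be a bipartite graph with $p$ vertices, none of them isolated, and
$\ell \geq 1$ edges. There are a connected poset $Q$ with $p + \ell + 6$
elements and a set $R \sus Q \times P_0$ with $|R| = 2|Q| + p$ such that,
over every field and for all $i$,
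\[ \beta_{i,R}(L(Q,P_0)) = \dim_\kr \tH_{i-3}(\Ind(G),\kr). \]
\end{theorem}

\begin{proof}
Let $G_1$ and $G_2$ be the two vertex classes of $G$. Form $G^+$ by adding
two vertices $u_1,u_2$ and the edge $\{u_1,u_2\}$. The poset $Q$ has three
levels. The lowest consists of the edges of $G^+$, the middle one of the
vertices of $G^+$, and the highest of three elements $v_0,v_1,v_2$. An edge
lies below its two endpoints. For $k = 1,2$, each $g \in G_k$ lies below
$v_0$ and $v_k$, and $u_k$ lies below $v_k$. Define $R$ by
\[ \begin{array}{c|cccc}
q & \text{edge of } G^+ & g \in G_k & u_k & v_0, v_1, v_2 \\ \hline
R_q & \{a_1,a_2\} & \{a_k,b_1,b_2\} & \{a_k,b_1\} & \{b_1,b_2\}
\end{array} \]
The sizes of $Q$ and $R$ are as stated. Let $\Phi$ be the set of isotone maps
with graph in $R$.

Suppose $\phi \in \Phi$ sends some vertex of $G_1$ to $b_2$. Then $v_0$ and
$v_1$ go to $b_2$. So $u_1$ and the edge $\{u_1,u_2\}$ go to $a_1$, and hence
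$u_2$ and $v_2$ go to $b_1$. The vertices of $G_2$ lie below both $v_0$ and
$v_2$, so they go to $a_2$, and so do all edges of $G$. As no vertex is
isolated, all of $G_1$ goes to $b_2$. These values define an isotone map
$\psi_1$, which is thus the only element of $\Phi$ taking the value $b_2$
somewhere on $G_1$. By symmetry there is a unique $\psi_2 \in \Phi$ taking
the value $b_2$ somewhere on $G_2$.

For any other $\phi \in \Phi$, the vertices of $G$ sent to $b_1$ form a
vertex cover, because the endpoints of an edge cannot go to $a_1$ and $a_2$.
Every vertex cover occurs. To see this, send the cover and
$u_1,u_2,v_0,v_1,v_2$ to $b_1$, and the remaining vertices of $G_k$ to $a_k$.
Each edge then has an admissible value.

Choose $g_1 \in G_1$ and $g_2 \in G_2$, and put
\[ R^\circ = \{ (g,b_1) \mid g \in G_1 \cup G_2 \} \cup
             \{ (g_1,b_2), (g_2,b_2) \}. \]
We claim that if the graphs of a subset of $\Phi$ cover $R^\circ$, they cover
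$R$. Such a subset contains $\psi_1$ and $\psi_2$. These two cover all of $R$
except $(v_0,b_1)$ and the pairs $(g,b_1)$ in $R^\circ$. Any graph containing
one of the latter also contains $(v_0,b_1)$. This proves the claim.

By the Taylor resolution, $\Tor_i(L(Q,P_0),\kr)_R$ is the $i$'th homology of
the chain complex of the simplex on $\Phi$, modulo the faces which do not
cover $R$. The Taylor resolution exists for any list of monomial generators,
minimal or not. So the claim gives
$\beta_{i,R}(L(Q,P_0)) = \beta_{i,R^\circ}(I^\circ)$, where
\[ I^\circ = (m_{\Gamma\phi \cap R^\circ} \mid \phi \in \Phi)
           = (x_{g_1,b_2},\, x_{g_2,b_2}) + J \]
and $J$ is the vertex cover ideal of $G$ in the variables $x_{g,b_1}$. The
two extra variables shift the homological degree by two. So this number is
the $(i-2)$'th Betti number of $J$ in the multidegree of all its variables.
By \cite[Thm.~1.34]{MS}, that is the dimension of $\tH_{i-3}$ of the complex
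of sets whose complement is a vertex cover, and this complex is $\Ind(G)$.
\end{proof}

\begin{corollary}
\begin{enumerate}
\item The reduced homology of every finite simplicial complex occurs, up to a
shift, as $\Tor(L(Q,P_0),\kr)_R$ for some $Q$ and $R$ independent of $\kr$.
In particular, for every prime there is a $Q$ such that the Betti numbers of
$L(Q,P_0)$ in that characteristic differ from those in characteristic zero.
\item For every $r \geq 1$ there is a connected poset $Q$ with $2r+7$
elements such that
\[ \reg L(Q,P_0) \geq \bigl(2(|Q|-1)+1\bigr) + (r-1). \]
So the formula of Corollary \ref{cor:reg} fails for general $Q$.
\end{enumerate}
\end{corollary}

\begin{proof}
The suspension of any finite simplicial complex is homotopy equivalent to
$\Ind(G)$ for a bipartite graph $G$, see \cite{DK} or \cite[Rem.~3.6]{DFN}.
We may assume that the reduced homology is nonzero over some field. Then
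$\Ind(G)$ is not a cone, so $G$ has no isolated vertex. Theorem
\ref{thm:universal} gives the first assertion of (1). For the second, take a
complex whose integral homology has torsion of the given prime order.

For (2) let $G$ be the star with $r$ edges. Then $\Ind(G)$ has two
components, so $\beta_{3,R} = 1$, and $|R| - 3 = 2|Q| + r - 2$.
\end{proof}

\end{document}
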